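\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bp}{\bar\psi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Gravity-Matter Sum Rules\\ in models with any number of extra-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sum rules that govern KK-graviton pair production from brane matter in warped orbifold compactifications with any number of extra dimensions, bulk scalars and fluxes. The rules for the radion sector were known in the Randall-Sundrum model and in its stabilization by a single field. We show that they have one form in this whole class of models. They follow from a completeness relation at the brane, which requires no knowledge of the scalar spectrum. As a result, the amplitudes grow at most as $s$ for all helicities and KK levels. Further, mass-weighted rules remove the scalar tower from the leading term as well. This term depends on the compactification only through the masses of the two gravitons and the values and second derivatives of their wave functions at the brane.
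\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every external massive spin-2 particle of helicity zero can raise the growth of an amplitude by one power of the Mandelstam variable $s$. In a generic theory of such particles, the amplitude for producing a pair of them from matter therefore starts at
\begin{equation}
\M(s)=\M^{(3)}s^3+\dots\,,
\end{equation}
and perturbation theory fails far below the scale set by the coupling.

For the Kaluza-Klein (KK) gravitons of an extra-dimensional theory, the dangerous terms cancel among the exchanged states, because masses and couplings obey sum rules. For graviton scattering these were established in the Randall-Sundrum (RS) model~\cite{RS,Chiv19,Chiv20}, on Ricci-flat manifolds~\cite{BH}, and in the Goldberger-Wise (GW) model~\cite{GW,CSW}. Taken as an input, they have recently been used to bound the masses of moduli~\cite{MV,BBH,SY}.

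Production from matter, which matters for dark matter studies~\cite{dGV21}, requires its own sum rules. De Giorgi and Vogl found them for strongly warped RS~\cite{dGV20}. In Ref.~\cite{dGV23} they derived those that contain only gravitons from the Sturm-Liouville (SL) problem of a general fifth dimension. These lower the growth to $s^2$. The last step, down to $s$, needs two rules for the radion. Ref.~\cite{dGV23} proves them for RS and leaves their general form open. The strongest results we know of are those of Chivukula \emph{et al.}, who treated the production of two longitudinal gravitons of the same level in the RS and GW models~\cite{Chiv23a} and, following Hang and He~\cite{HH}, derived equivalence theorems for these models~\cite{Chiv23b}. These works have one extra dimension and at most one scalar with a background profile. Models with more extra dimensions are of current phenomenological interest, see e.g.\ Ref.~\cite{dGV26}.

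In this work we allow any number of extra dimensions, any smooth warp factor, any sigma model of bulk scalars, and $p$-form fluxes. We obtain the following results.
\begin{enumerate}
\item Both radion sum rules have a general form, Eqs.~\eqref{eq:SR1} and \eqref{eq:SR2}. Each has a partner that is needed when matter also couples to the bulk scalars, as in linear dilaton models.
\item The tree amplitudes for matter annihilation into two KK-gravitons, or into a KK-graviton and a scalar, are $\mathcal O(s)$ for all helicities and levels.
\item Owing to the mass-weighted rules of Eq.~\eqref{eq:SR3}, the $\mathcal O(s)$ term for two gravitons is fixed by local data at the brane. For scalar matter it is given in Eq.~\eqref{eq:leading}.
\end{enumerate}
We claim no novelty for the RS and GW cases of these statements.

Several ingredients of the proof come from earlier work. Completeness of the physical and Goldstone scalars was used to derive sum rules in Refs.~\cite{BH,CSW}, where it rests on the Hodge decomposition of a Ricci-flat space or on a hidden supersymmetry of the five-dimensional mode equations. We define the physical scalars instead by orthogonality to gauge transformations, as in Refs.~\cite{BE,DT}, and we use the Einstein equations in the Bakry-\'Emery form of Ref.~\cite{DLT}. The new step is Eq.~\eqref{eq:master}: at the brane, the projection onto the physical scalars can be expressed through graviton wave functions alone.

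In Sec.~\ref{sec:setup} we describe the models and their modes, and prove the sum rules. In Sec.~\ref{sec:physics} we compute the amplitudes. Sec.~\ref{sec:5d} evaluates the scalar sum in closed form for one extra dimension, and Sec.~\ref{sec:summary} discusses the range of validity. The appendices contain the reduction of the action and three explicit checks.

\section{Compactification and Completeness Relation}
\label{sec:setup}

\subsection{Compactification}

We use the mostly-plus signature and study, in $4+d$ dimensions,
\begin{equation}
\label{eq:action}
S_{\rm bulk}=\frac{2}{\kappa^2}\int\dd^{4+d}X\sqrt{-G}\,\Big[R-2V(\Phi)-\sum_{p\ge1}Z^{(p)}_{ab}(\Phi)\,F_p^a\cdot F_p^b\Big]\,.
\end{equation}
Here $F_1^a=\dd\Phi^a$, so that $Z^{(1)}$ is the sigma-model metric of the bulk scalars, and the $F^a_{p\geq2}$ are abelian field strengths. The dot is the usual product of forms. The number of fields is finite, and the matrices $Z^{(p)}$ are positive definite. The internal space $\Omega$ is of one of two types.
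\begin{itemize}
\item For $d=1$ it is an interval, and only $p=1$ is kept. Each end carries a Gibbons-Hawking-York term and a term $-(4/\kappa^2)\int\sqrt{-G_{\rm ind}}\,V_b(\Phi)$ with an arbitrary smooth potential $V_b$. Matter lives at one end, $y_0$.
\item For $d\ge2$ it is the quotient of a closed connected manifold by a finite group. All fields and gauge parameters are smooth and invariant on the covering manifold. Matter lives on a tensionless brane at an isolated fixed point $y_0$, meaning that no non-zero tangent vector at $y_0$ is invariant under its stabilizer.
\end{itemize}
In both cases the generators of internal diffeomorphisms vanish at $y_0$. For $d=1$ they vanish at both ends.

The brane fields are scalars, fermions or vectors, with any vector mass written in St\"uckelberg form. They vanish in the background and are neutral under the bulk gauge fields. Their action is at least quadratic in these fields, with at most two derivatives for bosons and one for fermions. It depends on the induced metric and may depend on $\Phi(y_0)$.

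We write the metric as
\begin{equation}
\label{eq:metric}
\dd s^2=e^{2A}\left(g_{\mu\nu}\dd x^\mu\dd x^\nu+\gamma_{mn}\dd y^m\dd y^n\right).
\end{equation}
The background is any smooth solution in which $g_{\mu\nu}=\eta_{\mu\nu}$, all fields depend only on $y$, and the fluxes are internal. Internal indices and $\nabla$ refer to $\gamma$. With $w\equiv d+2$, we define
\begin{equation}
\int_\Omega f\equiv\int\dd^dy\sqrt\gamma\,e^{wA}f\,,\qquad
\Div\xi\equiv e^{-wA}\nabla_m(e^{wA}\xi^m)\,,\qquad Lf\equiv-\Div\nabla f\,.
\end{equation}
The same weighted divergence is used for tensors. For internal forms belonging to the sector $p$ we set $(\alpha,\alpha')\equiv e^{-2(p-1)A}Z^{(p)}_{ab}\alpha^a\cdot\alpha'^b$, contracted with $\gamma$. The background Einstein equations are then
\begin{align}
\label{eq:E1}
&wLA=2e^{2A}V-\sum_p(p-1)(F_p,F_p)\,,\\
\label{eq:E2}
&R_{mn}[\gamma]-w\nabla_m\nabla_nA+w\,\partial_mA\,\partial_nA=\Theta_{mn}\equiv\sum_p(\iota_mF_p,\iota_nF_p)\,,
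\end{align}
where $\iota$ is the interior product.

Now let all fields in Eq.~\eqref{eq:metric} depend on both $x$ and $y$. A common factor can be moved between $e^{2A}$ and $(g,\gamma)$. We fix it by holding the density $\sqrt\gamma\,e^{wA}$ at its background value. As shown in App.~\ref{app:action}, the action becomes
\begin{equation}
\label{eq:reduced}
S=\frac{2}{\kappa^2}\int\dd^4x\int_\Omega\sqrt{-g}\,\Big[R[g]+\gamma^{mn}\big(\tr K_m\tr K_n-\tr K_mK_n\big)-g^{\mu\nu}\partial_\mu u\cdot\partial_\nu u-U\Big],
\end{equation}
with $K_m\equiv\frac12g^{-1}\partial_mg$. The symbol $u$ collects the fields that are scalars in 4D. The potential $U$ depends only on these fields and their $y$-derivatives, and it vanishes on the background. For $d=1$ it includes terms localized at the ends.

A scalar fluctuation is $u=(\chi_{mn},\alpha_p)$, where $\chi=\delta\gamma$, $\alpha_1\equiv\varphi=\delta\Phi$, and $\delta F_p=\dd\alpha_p$. It changes the warp factor by
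\begin{equation}
\delta A[u]=-\frac{\tr\chi}{2w}\,.
\end{equation}
The kinetic term defines the products
\begin{equation}
\label{eq:product}
u\cdot u'=\frac14\Big(\chi^{mn}\chi'_{mn}-\frac1w\tr\chi\tr\chi'\Big)+\sum_p(\alpha_p,\alpha'_p)\,,\qquad\ip{u}{u'}\equiv\int_\Omega u\cdot u'\,,
\end{equation}
which are positive definite because $d<w$.

\subsection{The Mode Equations}

\subsubsection{General Properties}

The graviton wave functions solve~\cite{CEHS,BEs}
\begin{equation}
L\psi_k=\lambda_k\psi_k\,,\qquad\int_\Omega\psi_i\psi_j=\delta_{ij}\,,\qquad\lambda_k=m_k^2\,,
\end{equation}
with Neumann conditions if $d=1$. The only zero mode is the constant $\psi_0$. We have $\nabla\psi_k(y_0)=0$, and we abbreviate $\bp_k\equiv\psi_k(y_0)$. The expansion of any smooth function in the $\psi_k$ converges absolutely at $y_0$ to the value of the function.

The scalars need more work. An internal diffeomorphism $\xi^m(y)$ changes the fixed density, so it must be accompanied by a rescaling of $g$ and $\gamma$ by $1+\Div\xi$. Combined with gauge transformations $\Lambda_p$ of the forms with $p\geq2$, it generates the fluctuation
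\begin{equation}
\label{eq:D}
D(\xi,\Lambda):\qquad\chi_{mn}=2\nabla_{(m}\xi_{n)}+\gamma_{mn}\Div\xi\,,\qquad\alpha_p=\iota_\xi F_p+\dd\Lambda_p\,,\qquad\delta A=\xi\cdot\nabla A-\tfrac12\Div\xi\,.
\end{equation}
We write $D\xi\equiv D(\xi,0)$. With $j_m\equiv\sum_p(\iota_mF_p,\alpha_p)$, Eq.~\eqref{eq:product} gives
\begin{align}
\label{eq:uD}
\ip{u}{D\xi}&=\int_\Omega\Big[\tfrac12\chi^{mn}\nabla_m\xi_n+\tfrac12\tr\chi\;\xi\cdot\nabla A+\xi\cdot j\Big]=\int_\Omega\xi\cdot J[u]\,,\\
\label{eq:J}
J[u]&\equiv-\tfrac12\Div\chi+\tfrac12\tr\chi\,\nabla A+j\,.
\end{align}
We call $u$ \emph{physical} if it is orthogonal to every $D(\xi,\Lambda)$. In particular, $J[u]=0$ for physical $u$. The masses are determined by the symmetric form $m$ defined by $\int_\Omega U=m(u,u)+\mathcal O(u^3)$. We will need three identities.

\paragraph{Variation of the potential.} For every smooth $f$, the linearized potential obeys
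\begin{equation}
\label{eq:I1}
\int_\Omega f\,\delta U[u]=-2\int_\Omega\nabla f\cdot J[u]\,.
\end{equation}
This is a direct computation, given in App.~\ref{app:action}.

\paragraph{Masses along gauge directions.} Take $g=\eta$ and arbitrary $x$-independent scalars. The transformation \eqref{eq:D} comes with $\delta\sqrt{-g}=2\Div\xi$ and leaves the action invariant. The first variation of $\int_\Omega U$ along $D(\xi,\Lambda)$ is thus $-2\int_\Omega U\Div\xi$. Linearizing this statement around the background and using Eq.~\eqref{eq:I1}, we get
\begin{equation}
\label{eq:I2}
m\big(D(\xi,\Lambda),u\big)=-\int_\Omega\delta U[u]\,\Div\xi=2\int_\Omega\nabla(\Div\xi)\cdot J[u]\,.
\end{equation}

\paragraph{Overlap with gradients.} For every smooth $f$,
\begin{equation}
\label{eq:I3}
\ip{D\nabla f}{D(\xi,\Lambda)}=-\frac32\int_\Omega Lf\,\Div\xi\,.
\end{equation}
The terms with $\Lambda$ vanish, since $\int_\Omega(\iota_{\nabla f}F_p,\dd\Lambda_p)=\int_\Omega(F_p,\dd(f\dd\Lambda_p))=0$ by the field equation of $F_p$. For the others we insert $u=D\nabla f$ in Eq.~\eqref{eq:uD}. It has $\chi=2\nabla\nabla f-\gamma Lf$ and $\tr\chi=-wLf-2w\nabla A\cdot\nabla f$, so that
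\begin{equation}
\ip{D\nabla f}{D\xi}=\int_\Omega\Big[\nabla^m\nabla^nf\,\nabla_m\xi_n+\big(\Theta_{mn}-w\,\partial_mA\,\partial_nA\big)\xi^m\nabla^nf-\tfrac12Lf\Div\xi\Big].
\end{equation}
By Eq.~\eqref{eq:E2}, the tensor in round brackets is $R_{mn}-w\nabla_m\nabla_nA$. Commuting derivatives gives the weighted Bochner identity
\begin{equation}
(\Div\nabla\nabla f)_m=-\partial_mLf+(R_{mn}-w\nabla_m\nabla_nA)\nabla^nf\,.
\end{equation}
After integration by parts the first two terms therefore sum to $-\int_\Omega Lf\Div\xi$, and Eq.~\eqref{eq:I3} follows. The curvature, the scalar profiles and the fluxes have cancelled, which is why the sum rules will have the same form in all models.

\subsubsection{The Scalar Tower}
\label{sec:tower}

Integration by parts gives $m(u,v)=\ip{u}{Hv}$, with $H$ a second-order differential operator. For $d=1$ this holds for all $u$ if $v$ obeys the natural boundary conditions of $m$, which have the Robin form $v'=B_bv$ with matrices $B_b$. We only need the terms with two derivatives, derived in App.~\ref{app:action}:
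\begin{equation}
\label{eq:principal}
m(u,u)=\int_\Omega\Big[\nabla^mu\cdot\nabla_mu-\tfrac12|\nabla^m\chi_{mn}|^2-\sum_{p\geq2}(\dd^\dagger\alpha_p,\dd^\dagger\alpha_p)\Big]+\dots\,.
\end{equation}
The following two properties replace the SL theory in the scalar sector.
\begin{enumerate}
\item Every smooth $v$ can be written as $v=v_{\rm ph}+D(\zeta,\Lambda)$, with $v_{\rm ph}$ physical, all terms smooth, and $\zeta(y_0)=0$.
\item The physical fluctuations have a smooth orthonormal basis $u_r$ with $Hu_r=\mu_r^2u_r$, which obeys the natural boundary conditions if $d=1$. For smooth $v$, the series $\sum_r\ip{u_r}{v}\,u_r(y_0)$ converges absolutely to $v_{\rm ph}(y_0)$.
\end{enumerate}

For $d\geq2$, the first property is the splitting of Berger and Ebin~\cite{BE}. The symbol of $D$ on $\xi$ is proportional to $k_m\xi_n+k_n\xi_m+\gamma_{mn}k\cdot\xi$, which is injective. On $\Lambda$, $D$ acts as the exterior derivative. Hence $D^\dagger D$ becomes elliptic once $\dd\dd^\dagger$ is added on $\Lambda$, and $D^\dagger D(\zeta,\Lambda)=D^\dagger v$ has a smooth solution by Hodge theory. For the second property, Eq.~\eqref{eq:I2} shows that $H$ maps physical fluctuations to physical ones. Being symmetric, it respects the splitting. So does $H+cDD^\dagger$, which equals $H$ on physical fluctuations and is strongly elliptic for large $c$ by Eq.~\eqref{eq:principal}. Its eigenfunctions can be chosen within the two summands. Their values are polynomially bounded in the eigenvalue, while the coefficients of a smooth $v$ decay faster than any power. This gives the convergence.

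For $d=1$ we choose the coordinate $z$ in which the background has $\gamma=1$. Then $\chi=-6\,\delta A$ and
\begin{equation}
\label{eq:J5}
J[u]=3\,\delta A'+6A'\delta A+j\,.
\end{equation}
Every $\zeta$ is a gradient, so Eq.~\eqref{eq:I3} gives $J[D\zeta]=-\frac32(\Div\zeta)'$. The equation $J[D\zeta]=J[v]$ has a unique solution that vanishes at both ends, which proves the first property. For physical $u$, Eq.~\eqref{eq:J5} expresses $\delta A'$ without derivatives. The norm $m(u,u)+c\ip uu$ is then equivalent to the squared Sobolev norm $W^{1,2}$ for large $c$, and an eigenbasis exists by the compactness of the embedding in $L^2$. By Eq.~\eqref{eq:I2}, $m(u_r,v)=\mu_r^2\ip{u_r}{v}$ holds for all smooth $v$, physical or not. Thus $u_r$ is a weak solution of a regular system of ordinary differential equations, so it is smooth and obeys the natural boundary conditions. Finally, evaluation at $y_0$ is bounded on $W^{1,2}$, so $\sum_r|u_r(y_0)|^2/(\mu_r^2+c)$ is finite. So is $\sum_r(\mu_r^2+c)\ip{u_r}{v}^2$, and the Cauchy-Schwarz inequality gives the convergence.

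\subsubsection{Useful Definitions}

We refer to all the $u_r$ as radions. Their couplings to matter are
\begin{equation}
g_r\equiv\delta A[u_r](y_0)\,,\qquad f_r^a\equiv\varphi^a[u_r](y_0)\,.
\end{equation}
The cubic couplings in the bulk are
\begin{equation}
\begin{aligned}
a_{ijk}&\equiv\int_\Omega\psi_i\psi_j\psi_k\,,&\qquad b_{ijk}&\equiv\int_\Omega\Gamma_{ij}\,\psi_k\,,\\
c_{ijr}&\equiv\int_\Omega\chi_r^{mn}\,\partial_m\psi_i\,\partial_n\psi_j\,,& a_{irr'}&\equiv\ip{u_{r'}}{\psi_iu_r}\,,
\end{aligned}
\end{equation}
where $\Gamma_{ij}\equiv\nabla\psi_i\cdot\nabla\psi_j$. For a given pair $i,j$ we also use
\begin{equation}
\Sigma\equiv\lambda_i+\lambda_j\,,\qquad\Delta\equiv\lambda_i-\lambda_j\,,\qquad Q_{ij}\equiv\nabla^m\nabla^n\psi_i\,\nabla_m\nabla_n\psi_j\big|_{y_0}\,.
\end{equation}
For $d=1$ the mode equation gives $Q_{ij}=\lambda_i\lambda_j\bp_i\bp_j$. In every dimension $(L-\Sigma)(\psi_i\psi_j)=-2\Gamma_{ij}$, and hence
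\begin{equation}
\label{eq:btoa}
b_{ijk}=\tfrac12(\Sigma-\lambda_k)\,a_{ijk}\,.
\end{equation}

To a symmetric tensor $T_{mn}$ we associate the fluctuation $v_T$ with $\chi=4T+2\gamma\tr T$ and $\alpha_p=0$. It satisfies
\begin{equation}
\label{eq:vT}
\ip{u}{v_T}=\int_\Omega\chi^{mn}[u]\,T_{mn}\,,\qquad\delta A[v_T]=-\tr T\,.
\end{equation}
Applying this to the second term of Eq.~\eqref{eq:principal}, we find
\begin{equation}
\label{eq:Hlocal}
\delta A[Hv]=-\nabla^2\delta A[v]-\tfrac12\nabla^m\nabla^n\chi_{mn}[v]+\dots\,,\qquad\varphi[Hv]=-\nabla^2\varphi[v]+\dots\,,
\end{equation}
where the omitted terms contain at most one derivative of $v$.

\subsection{Sum Rules}
\label{sec:rules}

Table~\ref{tab:rules} lists the rules proved in this subsection. All sums in it converge absolutely.

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lr}
\toprule
Sum Rule&$\M$\\
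\midrule
$\sum_k\bp_ka_{ijk}=\bp_i\bp_j$&$\M^{(3)}$\\
$\sum_k\bp_k(\lambda_k-\Sigma)a_{ijk}=0$&$\M^{(2)}$\\
$\sum_k\bp_k(\lambda_k-\Sigma)^2a_{ijk}=4Q_{ij}$&$\M^{(1)}$\\
\midrule
$\Delta^2\sum_{k\geq1}\bp_ka_{ijk}/\lambda_k=\Sigma\,(\bp_i\bp_j+\psi_0^2\delta_{ij})+6\sum_rg_rc_{ijr}\,,\qquad\sum_rf^a_rc_{ijr}=0$&$\M^{(2)}$\\
$\sum_{k\geq1}\bp_kc_{ikr}/\lambda_k=6\sum_{r'}g_{r'}a_{irr'}-6\bp_ig_r\,,\qquad\sum_{r'}f^a_{r'}a_{irr'}=\bp_if_r^a$&$\M^{(2)}$\\
$\sum_r\mu_r^2g_rc_{ijr}=\frac23(Q_{ij}-\lambda_i\lambda_j\bp_i\bp_j)\,,\qquad\sum_r\mu_r^2f^a_rc_{ijr}=0$&$\M^{(1)}$\\
\bottomrule
\end{tabular}
\caption{Sum rules for gravitons (upper block) and radions (lower block), and the highest coefficient $\M^{(n)}$ of $s^n$ that each one enters. Both blocks hold in all models of Sec.~\ref{sec:setup}.}
\label{tab:rules}
\end{table}

The graviton rules are obtained as in Ref.~\cite{dGV23}. We expand $(L-\Sigma)^n(\psi_i\psi_j)$ in modes and evaluate it at $y_0$. There $\Gamma_{ij}$ and its gradient vanish, while $\nabla^2\Gamma_{ij}=2Q_{ij}$. Thus
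\begin{equation}
\label{eq:SR0}
\sum_{k=0}^\infty\bp_k(\lambda_k-\Sigma)^na_{ijk}=\bp_i\bp_j\,,\ \ 0\,,\ \ 4Q_{ij}\qquad\text{for}\quad n=0\,,\ 1\,,\ 2\,.
\end{equation}
No boundary terms arise for $d=1$, because $\psi_i\psi_j$ and $\Gamma_{ij}$ obey Neumann conditions.

All radion rules come from one relation. Take a smooth $v$ and split it as $v=v_{\rm ph}+D(\zeta,\Lambda)$. Since $\zeta(y_0)=0$, Eq.~\eqref{eq:D} shows that the gauge part has $\delta A=-\frac12\Div\zeta$ and $\varphi=0$ at the brane. We therefore need only the divergence of $\zeta$. Let $\pi_k\equiv D\nabla\psi_k$, which is the profile of the Goldstone scalar eaten by the $k$-th graviton. Eq.~\eqref{eq:I3} gives
\begin{equation}
\ip{\pi_k}{v}=-\frac32\lambda_k\int_\Omega\psi_k\Div\zeta\,.
\end{equation}
Together with $\int_\Omega\Div\zeta=0$, this fixes every mode of $\Div\zeta$. We arrive at the completeness relation
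\begin{equation}
\label{eq:master}
\sum_rg_r\ip{u_r}{v}+\frac13\sum_{k=1}^\infty\frac{\bp_k}{\lambda_k}\ip{\pi_k}{v}=\delta A[v](y_0)\,,\qquad\sum_rf_r^a\ip{u_r}{v}=\varphi^a[v](y_0)\,.
\end{equation}

\paragraph{Sum Rule 1.} Let $C\equiv v_T$ with $T_{mn}=\partial_{(m}\psi_i\,\partial_{n)}\psi_j$. Then $\ip{u_r}{C}=c_{ijr}$, and $C$ vanishes at $y_0$ together with its first derivatives. To compute $\ip{\pi_k}{C}$ from Eq.~\eqref{eq:vT}, we use
\begin{equation}
2\,T^{mn}\nabla_m\nabla_n\psi_k=\nabla\psi_i\cdot\nabla\Gamma_{jk}+\nabla\psi_j\cdot\nabla\Gamma_{ik}-\nabla\psi_k\cdot\nabla\Gamma_{ij}\,.
\end{equation}
Integration by parts and Eq.~\eqref{eq:btoa} give
\begin{equation}
\label{eq:piC}
\ip{\pi_k}{C}=\lambda_ib_{jki}+\lambda_jb_{ikj}-2\lambda_kb_{ijk}=\tfrac12a_{ijk}\left(2\lambda_k^2-\Sigma\lambda_k-\Delta^2\right).
\end{equation}
We insert this in Eq.~\eqref{eq:master} and sum the first two terms with Eq.~\eqref{eq:SR0}, subtracting the zero mode $a_{ij0}=\psi_0\delta_{ij}$. The result is
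\begin{equation}
\label{eq:SR1}
\Delta^2\sum_{k=1}^\infty\frac{\bp_k}{\lambda_k}a_{ijk}=\Sigma\left(\bp_i\bp_j+\psi_0^2\delta_{ij}\right)+6\sum_rg_rc_{ijr}\,,\qquad\sum_rf_r^ac_{ijr}=0\,.
\end{equation}

\paragraph{Sum Rule 2.} Now take $v=\psi_iu_r$. Since $J[u_r]=0$, Eq.~\eqref{eq:J} gives $J^m[v]=-\frac12\chi_r^{mn}\partial_n\psi_i$. Hence $\ip{\pi_k}{v}=-\frac12c_{ikr}$, and Eq.~\eqref{eq:master} becomes
\begin{equation}
\label{eq:SR2}
\sum_{r'}g_{r'}a_{irr'}-\frac16\sum_{k=1}^\infty\frac{\bp_k}{\lambda_k}c_{ikr}=\bp_ig_r\,,\qquad\sum_{r'}f^a_{r'}a_{irr'}=\bp_if_r^a\,.
\end{equation}
These sums still converge absolutely with an extra factor $\mu_{r'}^2$ or $\lambda_k$. Indeed, $\mu_{r'}^2a_{irr'}=\ip{u_{r'}}{Hv}$, because for $d=1$ the product $\psi_iu_r$ inherits the Robin conditions of $u_r$. Likewise, the $c_{ikr}$ are the mode coefficients of the smooth function $-\Div(\chi_r\nabla\psi_i)$.

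\paragraph{Sum Rule 3.} Finally, take $v=HC$. For $d=1$, $C$ obeys any Robin condition, since $C=C'=0$ at the ends. Using Eq.~\eqref{eq:I2} we thus have
\begin{equation}
\ip{u_r}{HC}=\mu_r^2c_{ijr}\,,\qquad\ip{\pi_k}{HC}=-2\lambda_k\ip{\pi_k}{C}\,.
\end{equation}
Only the terms displayed in Eq.~\eqref{eq:Hlocal} survive at $y_0$. They give $\varphi[HC](y_0)=0$ and
\begin{equation}
\delta A[HC](y_0)=-2\nabla^m\nabla^nT_{mn}(y_0)=-2\left(Q_{ij}+\lambda_i\lambda_j\bp_i\bp_j\right).
\end{equation}
From Eqs.~\eqref{eq:SR0} and \eqref{eq:piC}, $\sum_k\bp_k\ip{\pi_k}{C}=4Q_{ij}+2\lambda_i\lambda_j\bp_i\bp_j$. Eq.~\eqref{eq:master} then yields
\begin{equation}
\label{eq:SR3}
\sum_r\mu_r^2g_rc_{ijr}=\frac23\left(Q_{ij}-\lambda_i\lambda_j\bp_i\bp_j\right),\qquad\sum_r\mu_r^2f_r^ac_{ijr}=0\,.
\end{equation}
This completes the proof of the rules in Table~\ref{tab:rules}.

\section{Physics Applications}
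\label{sec:physics}

We use the unitary gauge, in which $u=\sum_r\sigma_r(x)u_r$ is physical and the mixed components $B_\mu^m$ of the metric obey $\Div B_\mu=0$. For $d=1$ this means $B_\mu=0$. We parametrize $g=\eta\,e^h$, normalize the background to $A(y_0)=0$, and restore the factors of $\kappa$ at the end.

There is no quadratic mixing in this gauge. The term $\tr h\,\delta U$ vanishes by Eq.~\eqref{eq:I1}. The field $B_\mu^m$ couples linearly to the $\mu m$ Einstein equation, whose linearization is $\frac12\partial_m(\partial^\nu h_{\mu\nu}-\partial_\mu\tr h)-\partial_\mu J_m[u]$, and both terms drop out. Form potentials with one 4D index could mix with $u$ only through $\ip{\partial^\mu u}{D(0,\Lambda_\mu)}$, which is zero, and those with more 4D indices have no such term. Neither $B_\mu$ nor these forms couple linearly to the brane. Hence the only bulk fields exchanged in our processes are gravitons and radions, and Eq.~\eqref{eq:reduced} contains all the bulk vertices we need.

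We obtain tree amplitudes from classical solutions~\cite{BB}. We superpose the two bulk waves, with momenta $p_1$ and $p_2$, and solve the bulk equations at bilinear order. The amplitude is that of the matter pair in the resulting fields on the brane. We set $P=p_1+p_2$, $s=-P^2$, and suppress plane-wave factors. Bilinear terms of the form $P_{(\mu}v_{\nu)}$ in the induced metric do not contribute, because the matter stress tensor is conserved. The symbol $\simeq$ denotes equality up to such terms.

The limit $s\to\infty$ is taken at fixed KK levels and fixed scattering angle $0<\theta<\pi$, along any ray $0<\arg s<\pi$, so that the resonances are avoided. On such a ray $x/(s-x)$ is bounded for real $x$. By dominated convergence,
\begin{equation}
\label{eq:asympt}
\sum_k\frac{t_k}{s-x_k}=\sum_{l=0}^n\frac{1}{s^{l+1}}\sum_kt_kx_k^l+o(s^{-n-1})\qquad\text{if}\quad\sum_k|t_k|(1+|x_k|)^n<\infty\,.
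\end{equation}
The coefficients are thus the usual ones, found by expanding each diagram before summing. If the linear and bilinear fields on the brane stay bounded in some 4D gauge, power counting in the matter action gives $\M=\mathcal O(s)$.

\subsection{Graviton Pair Production}

We take $i,j\geq1$ and
\begin{equation}
h=\psi_i\,\epsilon_1e^{ip_1x}+\psi_j\,\epsilon_2e^{ip_2x}+e^{iPx}\sum_k\psi_kX_k\,,\qquad\tau\equiv\epsilon_1^{\mu\nu}\epsilon_{2\,\mu\nu}\,,
\end{equation}
with transverse traceless polarizations of any helicity. To the order needed, the $g$ equation of the action \eqref{eq:reduced} is
\begin{equation}
\label{eq:geom}
G^\mu{}_\nu[g]=\frac{1}{\sqrt{-g}}\Div\Big[\sqrt{-g}\,\gamma^{mn}(K_n-\tr K_n)\Big]^\mu{}_\nu+\frac12\delta^\mu_\nu\,\gamma^{mn}\big(\tr K_m\tr K_n-\tr K_mK_n\big)\,,
\end{equation}
where the divergence acts on $m$. Let $\psi_i\psi_j\mathcal G_{\mu\nu}$ be the term of the Einstein tensor $G^\mu{}_\nu$ that is bilinear in $\epsilon_1$ and $\epsilon_2$, with its index lowered by $\eta$ and symmetrized. The quadratic term of $K_m=\frac12\partial_mh-\frac14[h,\partial_mh]+\dots$ is antisymmetric. The symmetric part of Eq.~\eqref{eq:geom} is therefore the Fierz-Pauli equation
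\begin{equation}
\label{eq:FP}
G^{\rm lin}[X_k]+\frac{\lambda_k}{2}(X_k-\eta\tr X_k)=S_k\,,\qquad S_k=-a_{ijk}\,\mathcal G-\frac\tau4\,b_{ijk}\,\eta\,.
\end{equation}
Its solution is
\begin{equation}
\label{eq:prop}
X_{k\geq1}\simeq\frac{2}{\lambda_k-s}\Big[S_k-\frac\eta3\Big(\tr S_k+\frac{PS_kP}{\lambda_k}\Big)\Big]\,,\qquad X_0\simeq-\frac2s\Big[S_0-\frac\eta2\tr S_0\Big]\,.
\end{equation}

Only two contractions of $\mathcal G$ are needed explicitly. For transverse traceless $h$, the quadratic part of $R[\eta e^h]$ is $-\frac14\partial_\rho h_{\mu\nu}\partial^\rho h^{\mu\nu}$, which determines the trace. The Bianchi identity at this order is $\partial_\mu G^\mu{}_\nu=\frac12G^{\rho\sigma}\partial_\nu g_{\rho\sigma}$. Each wave has $G^{\rm lin}[\epsilon]=-\frac12\lambda\epsilon$, so the identity determines $P\mathcal GP$. With $2p_1\cdot p_2=\Sigma-s$ and $2P\cdot p_{1,2}=-s\mp\Delta$, we find
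\begin{equation}
\tr\mathcal G=\frac\tau4(s-\Sigma)\,,\qquad P\mathcal GP=-\frac\tau4\left(\lambda_jP\cdot p_1+\lambda_iP\cdot p_2\right)=\frac\tau8\left(s\Sigma-\Delta^2\right).
\end{equation}
Hence $PS_kP=\frac\tau8a_{ijk}(\Delta^2-s\lambda_k)$. In terms of $\mathcal R\equiv\mathcal G-\frac12\eta\tr\mathcal G$, Eq.~\eqref{eq:prop} becomes
\begin{equation}
X_k\simeq\frac{2a_{ijk}}{s-\lambda_k}\Big(\mathcal R-\frac{\tau\,\omega_k}{24}\eta\Big)\,,\qquad\omega_0=3\Sigma\,,\qquad\omega_{k\geq1}=2\Sigma-\lambda_k-\frac{\Delta^2}{\lambda_k}\,.
\end{equation}

The radions are sourced through $\gamma^{mn}$ in Eq.~\eqref{eq:reduced}. Their Lagrangian is proportional to $-(\partial\sigma_r)^2-\mu_r^2\sigma_r^2+\frac12\tau c_{ijr}\sigma_r$, so that $\sigma_r=-\frac14\tau c_{ijr}/(s-\mu_r^2)$. The induced metric is $\eta\,e^{\hat h}$ with $\hat h=h(y_0)+2\eta\,\delta A(y_0)$. The bilinear fields on the brane are therefore
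\begin{equation}
\label{eq:brane}
\hat h_{12}\simeq2\F_2\,\mathcal R-\frac{\tau}{12}\F_0\,\eta\,,\qquad\varphi^a_{12}=-\frac\tau4\F_\Phi^a\,,
\end{equation}
with the form factors
\begin{equation}
\F_2=\sum_{k}\frac{\bp_ka_{ijk}}{s-\lambda_k}\,,\qquad
\F_0=\sum_{k}\frac{\bp_ka_{ijk}\,\omega_k}{s-\lambda_k}+6\sum_r\frac{g_rc_{ijr}}{s-\mu_r^2}\,,\qquad
\F_\Phi^a=\sum_r\frac{f_r^ac_{ijr}}{s-\mu_r^2}\,.
\end{equation}
These expressions are exact in $s$.

We now expand them with Eq.~\eqref{eq:asympt}. After use of the graviton rules, the coefficients of $1/s$ and $1/s^2$ in $\F_0$ are
\begin{align}
&\Sigma\left(\bp_i\bp_j+\psi_0^2\delta_{ij}\right)-\Delta^2\sum_{k\geq1}\frac{\bp_k}{\lambda_k}a_{ijk}+6\sum_rg_rc_{ijr}\,,\\
&4\lambda_i\lambda_j\bp_i\bp_j-4Q_{ij}+6\sum_r\mu_r^2g_rc_{ijr}\,.
\end{align}
They vanish by Sum Rules 1 and 3, and so do the corresponding coefficients of $\F_\Phi^a$. Thus
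\begin{equation}
\F_2=\frac{\bp_i\bp_j}{s-\Sigma}+\frac{4Q_{ij}}{s^3}+o(s^{-3})\,,\qquad\F_0=o(s^{-2})\,,\qquad\F_\Phi^a=o(s^{-2})\,.
\end{equation}
Since $\mathcal R=\mathcal O(s^3)$ and $\tau=\mathcal O(s^2)$, the remainders contribute $o(1)$ to Eq.~\eqref{eq:brane}. The contact, $t$- and $u$-channel diagrams are proportional to $\bp_i\bp_j$. The full amplitude therefore has the form
\begin{equation}
\label{eq:universal}
\M=\kappa^2\left[\bp_i\bp_j\,\mathcal A(s,\theta)+Q_{ij}\,\mathcal B(s,\theta)\right]+o(s)\,.
\end{equation}
The functions $\mathcal A$ and $\mathcal B$ depend on the external masses, the helicities, and the matter action at fixed $\Phi$. They are the same for every compactification.

\subsection{The Leading Amplitude}

We may determine the growth of $\mathcal A$ and $\mathcal B$ in any convenient model. We choose pure gravity on a flat $T^2/\mathbb Z_2$ whose dual lattice is generated by vectors $q_1,q_2$ of lengths $m_i,m_j$ at an angle $\beta$. Then $y_0=0$, $\psi_{i,j}\propto\cos(q_{1,2}\cdot y)$, and
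\begin{equation}
\label{eq:Qtorus}
Q_{ij}=\lambda_i\lambda_j\bp_i\bp_j\cos^2\beta\,.
\end{equation}

Each graviton is now the average of two 6D plane waves with null momenta $k^\pm=(p,\pm q)$. We replace the longitudinal polarization vector $e_L=p/m+\mathcal O(s^{-1/2})$ by
\begin{equation}
e_L-k^\pm/m=\mp\hat q+\mathcal O(s^{-1/2})\,,\qquad\hat q\equiv q/m\,.
\end{equation}
This is a gauge transformation that respects the $\mathbb Z_2$, so it does not change the amplitude. The new polarization tensors are transverse, traceless and bounded. In de Donder gauge the bilinear field is a two-derivative source divided by $(k_1+k_2)^2=-s+\mathcal O(1)$, so it is bounded too. The torus amplitude is thus $\mathcal O(s)$. Using two values of $\cos^2\beta$, we conclude that $\mathcal A$ and $\mathcal B$ are separately $\mathcal O(s)$. By Eq.~\eqref{eq:universal}, \emph{the amplitude is $\mathcal O(s)$ in every model of Sec.~\ref{sec:setup} and for all helicities.}

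The same argument gives the coefficient of $s$. At leading order $q$ can be dropped from the momenta, which leaves $y$-independent 6D gravity. The limiting polarizations of helicity $\pm1$ are odd under $k^+\leftrightarrow k^-$, so these states are not produced at order $s$. Two gravitons of helicity $\pm2$ are produced as in 4D general relativity, with $\kappa^2\bp_i\bp_j$ in place of $32\pi G_N$.

The helicity-zero polarization tends to $(2\hat q\hat q-\Pi_\perp)/\sqrt6$, where $\Pi_\perp$ projects on the two transverse directions in 4D. For null $p$, $\Pi_\perp$ equals $\eta$ up to a gauge term. The wave is then the scalar fluctuation
\begin{equation}
\chi=\frac{2\hat q\hat q+\gamma}{\sqrt6}\,,\qquad\delta A=-\frac1{2\sqrt6}\,,
\end{equation}
and two such waves have $u_1\cdot u_2=(1+2\cos^2\beta)/12$. The $y$-independent field equations include $R_{\mu\nu}[g]=\partial_\mu u\cdot\partial_\nu u$ and $\Box A=0$.

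Consider a minimally coupled brane scalar $\phi$, whose mass is negligible at this order. The first equation gives the bilinear field $2(u_1\cdot u_2)(p_{1\mu}p_{2\nu}+p_{2\mu}p_{1\nu})/s$, which contributes $\frac14(u_1\cdot u_2)\,s\sin^2\theta$ to the amplitude. In terms of $\tilde\phi=e^A\phi$, the only other interaction is $-\frac12\tilde\phi^2[\Box A+(\partial A)^2]$. It contributes $-s\,\delta A_1\delta A_2=-s/24$. Adding the two and using Eqs.~\eqref{eq:universal} and \eqref{eq:Qtorus}, we obtain for any compactification
\begin{equation}
\label{eq:leading}
\M(\phi\phi\to h^{(i)}_Lh^{(j)}_L)=\frac{\kappa^2s}{48}\left[\Big(\bp_i\bp_j+\frac{2Q_{ij}}{\lambda_i\lambda_j}\Big)\sin^2\theta-2\bp_i\bp_j\right]+o(s)\,.
\end{equation}
In every five-dimensional model the leading term is $-\kappa^2\bp_i\bp_j\,s\,(1+3\cos2\theta)/96$. Within our class of models, any other angular distribution requires $d\geq2$.

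\subsection{Graviton-Radion Production}

Let the second wave now be the radion $u_re^{ip_2x}$, and define $\rho\equiv p_2\epsilon_1p_2=\mathcal O(s^2)$. The variation of $\gamma^{mn}$ in Eq.~\eqref{eq:geom} gives the source $S_k=\frac12c_{ikr}\epsilon_1$. The kinetic term of the radions gives $\sigma_{r'}=-\rho\,a_{irr'}/(s-\mu_{r'}^2)$. With Eq.~\eqref{eq:prop}, the bilinear fields on the brane are
\begin{equation}
\hat h_{12}\simeq-\sum_{k\geq1}\frac{\bp_kc_{ikr}}{s-\lambda_k}\Big(\epsilon_1-\frac{\rho\,\eta}{3\lambda_k}\Big)-2\rho\,\eta\sum_{r'}\frac{g_{r'}a_{irr'}}{s-\mu_{r'}^2}\,,\qquad
\varphi^a_{12}=-\rho\sum_{r'}\frac{f^a_{r'}a_{irr'}}{s-\mu_{r'}^2}\,.
\end{equation}
Sum Rule 2 and the convergence of its first moments reduce them to
\begin{equation}
\hat h_{12}\simeq-2\eta\,\bp_ig_r\frac\rho s+\mathcal O(1)\,,\qquad\varphi_{12}^a=-\bp_if_r^a\frac\rho s+\mathcal O(1)\,.
\end{equation}
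The remaining growth is a coordinate effect. We can write $\epsilon_1=\tilde\epsilon+2ip_{1(\mu}\xi_{\nu)}$ with $\tilde\epsilon=\mathcal O(1)$ and $\xi=\mathcal O(\sqrt s)$. Then $\rho/s=-i\,\xi\cdot p_2+\mathcal O(1)$. The 4D diffeomorphism generated by $-\bp_i\xi e^{ip_1x}$ replaces $\epsilon_1$ by $\tilde\epsilon$. Through its action on the radion wave, it also replaces $\rho/s$ by $\rho/s+i\,\xi\cdot p_2$. All fields on the brane are now bounded, so this amplitude is $\mathcal O(s)$ as well.

\section{Radion Sum Rule for an arbitrary five-dimensional warp factor}
\label{sec:5d}

For $d=1$ the sum over radions in Eq.~\eqref{eq:SR1} can be performed. Let $z\in[0,\ell]$, with matter at $z=\ell$, and define
\begin{equation}
W(z)\equiv\int_0^z\dd z'\,e^{3A}\,,\qquad\xi_*\equiv-\tfrac13\psi_0^2\,e^{-3A}W\,,\qquad u_*\equiv D\xi_*\,.
\end{equation}
Because $\xi_*(\ell)\neq0$, $u_*$ is not a gauge mode. It is physical, since $\Div\xi_*$ is constant and hence $J[u_*]=0$. For physical $u$, only the boundary term of the integration by parts in Eq.~\eqref{eq:uD} remains. Using $\psi_0^2W(\ell)=1$, we get
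\begin{equation}
\ip{u}{u_*}=-3e^{3A}\xi_*\,\delta A[u]\Big|_{z=\ell}=\delta A[u](\ell)\,.
\end{equation}
Therefore $u_*=\sum_rg_ru_r$ and $\sum_rg_rc_{ijr}=\ip{u_*}{C}$. Eq.~\eqref{eq:D} gives $\chi[u_*]=-\psi_0^2(1-2A'e^{-3A}W)$, and Sum Rule 1 becomes
\begin{equation}
\label{eq:5d}
\Delta^2\sum_{k=1}^\infty\frac{\bp_k}{\lambda_k}a_{ijk}=\Sigma\left(\bp_i\bp_j+\psi_0^2\delta_{ij}\right)-6\psi_0^2\int_0^\ell\dd z\left(e^{3A}-2A'W\right)\psi_i'\psi_j'\,.
\end{equation}
At this order the whole tower acts like a single radion whose profile is fixed by the warp factor. The number of bulk scalars and their potentials enter only through $A(z)$.

In the RS model there is one physical scalar. By Eq.~\eqref{eq:J5} it has $\delta A=\psi_re^{-2A}/\sqrt6$, with $\psi_r^2\int\dd z\,e^{-A}=1$. For $A(y_0)=0$ we find $g_r=\psi_r/\sqrt6$ and $c_{ijr}=-\sqrt6\,b_{ijr}$, where $b_{ijr}=\psi_r\int\dd z\,e^{A}\psi_i'\psi_j'$. Eqs.~\eqref{eq:SR1} and \eqref{eq:SR2} then reduce to the two radion rules of Ref.~\cite{dGV23}.\footnote{For another normalization of the warp factor, every explicit $\psi_r$ in those two rules is multiplied by $e^{-2A(y_0)}$. Ref.~\cite{dGV23} displays this factor in only one of the three terms.}

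\section{Summary and Outlook}
\label{sec:summary}

We have shown that the radion sum rules for KK-graviton production have the same form for any number of extra dimensions, bulk scalars and fluxes. This answers the question left open in Ref.~\cite{dGV23} and goes beyond the single-field five-dimensional results of Refs.~\cite{Chiv23a,Chiv23b}. The rules reduce the amplitudes from $\mathcal O(s^3)$ to $\mathcal O(s)$ for all helicities. They also fix the leading pair-production amplitude, so that it can be computed without diagonalizing the scalar sector.

The proof relies on the following conditions.
\begin{enumerate}
\item Matter sits at an end of the interval or at an isolated fixed point. Elsewhere $\F_2$ acquires the term $-2\Gamma_{ij}(y_0)/s^2$. This is in line with the finding of Ref.~\cite{Chiv23a} that in RS the cancellation occurs only at the endpoints.
\item The bulk action is that of Eq.~\eqref{eq:action}. Curvature terms on the branes are known to modify the cancellations in graviton scattering~\cite{Chiv24}, and we have not treated them. Nor have we treated Chern-Simons terms.
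\item The background is smooth, up to orbifold points and the ends of the interval. Singular sources, as found in many string vacua, would require a new analysis of Sec.~\ref{sec:tower}.
\end{enumerate}
The sum rules are exact identities. The statements about amplitudes hold at tree level and for fixed external KK levels, and we have not bounded the remainders uniformly in these levels. Near thresholds and resonances one should use the exact form factors of Eq.~\eqref{eq:brane}, supplemented by widths.

\appendix

\section{The Reduced Action}
\label{app:action}

\subsection{Kinetic Term and Potential}

For a block-diagonal metric, the Ricci scalar splits into terms with two $x$-derivatives and terms with two $y$-derivatives. Let $\hat\gamma=e^{2A}\gamma$. The terms of the first kind are those of a toroidal reduction at each $y$. Since the density is held fixed, $g$ is the Einstein-frame metric up to an $x$-independent factor, and these terms give
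\begin{equation}
R[g]-\tfrac14\tr\big(\hat\gamma^{-1}\partial_\mu\hat\gamma\,\hat\gamma^{-1}\partial^\mu\hat\gamma\big)-\tfrac18\big(\partial_\mu\ln\det\hat\gamma\big)^2\,.
\end{equation}
Inserting $\hat\gamma^{-1}\delta\hat\gamma=\chi+2\,\delta A$, whose trace is $-4\,\delta A$, and adding the matter terms gives Eq.~\eqref{eq:product}.

The terms of the second kind are
\begin{equation}
\sqrt{-G}\,\Big[R[\hat\gamma]+\hat\gamma^{mn}\big(\tr\hat K_m\tr\hat K_n-\tr\hat K_m\hat K_n\big)\Big]\,,\qquad\hat K_m=K_m+\partial_mA\,,
\end{equation}
up to a total derivative, which for $d=1$ is cancelled by the Gibbons-Hawking-York term. For the graviton sector in $d=1$ this reduction can also be found in Ref.~\cite{LRR}. Expanding $\hat K$ produces the extra terms $12|\nabla A|^2+6\nabla A\cdot\nabla\ln\sqrt{-g}$, and the last one integrates by parts to $6LA$. Moreover,
\begin{equation}
e^{2A}R[\hat\gamma]=R[\gamma]+2(d-1)LA+(d-1)(d+6)|\nabla A|^2\,.
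\end{equation}
We obtain Eq.~\eqref{eq:reduced} with
\begin{equation}
\label{eq:U}
U=-R[\gamma]-2wLA-w(w+1)|\nabla A|^2+\Big[2e^{2A}V+\sum_p(F_p,F_p)\Big]\,.
\end{equation}
For $d=1$, $\int_\Omega fU$ also contains a term $fU_b$ from each end, where
\begin{equation}
U_b=2e^{4A}V_b-6n_b\,e^{3A}\gamma^{-1/2}A'
\end{equation}
and $n_b=\pm1$ is the outward direction. The field equation of $g$ sets $U=U_b=0$ on the background.

\subsection{First Variation}

We write $a\equiv\delta A$, so that $\tr\chi=-2wa$. The four terms of Eq.~\eqref{eq:U} vary into
\begin{align}
&\chi^{mn}R_{mn}-\nabla_m\nabla_n\chi^{mn}-2w\nabla^2a\,,\\
&2w\nabla^2a+2w^2\nabla A\cdot\nabla a-2w\Div(\chi\nabla A)\,,\\
&w(w+1)\left(\chi^{mn}\partial_mA\,\partial_nA-2\nabla A\cdot\nabla a\right),\\
&-\chi^{mn}\Theta_{mn}+2wa\,LA+2\Div j\,.
\end{align}
In the last line we used Eq.~\eqref{eq:E1} and the background equations of the scalars and forms. The terms containing $a$ add up to $-2w\Div(a\nabla A)=\Div(\tr\chi\,\nabla A)$. By Eq.~\eqref{eq:E2}, the other terms containing $\chi$ add up to
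\begin{equation}
-\nabla_m\nabla_n\chi^{mn}-2w\,\partial_nA\,\nabla_m\chi^{mn}-w\chi^{mn}\nabla_m\nabla_nA-w^2\chi^{mn}\partial_mA\,\partial_nA=-\Div\Div\chi\,.
\end{equation}
Thus $\delta U=2\Div J$, which is Eq.~\eqref{eq:I1} for $d\geq2$.

For $d=1$ the background obeys the junction conditions $e^AV_b=3n_bA'$ and $e^A\,\partial V_b/\partial\Phi=-n_bZ^{(1)}\Phi'$. They give
\begin{equation}
\delta U_b=n_be^{3A}\left(24aA'-2j-6a'-36aA'\right)=-2n_be^{3A}J\,.
\end{equation}
This cancels the boundary term from integrating $2f\Div J$ by parts, so Eq.~\eqref{eq:I1} holds here too.

\subsection{Second Variation}

The term $LA$ drops out of $\int_\Omega U$, for $d=1$ together with the second term of $U_b$. At quadratic order, and keeping only two derivatives of the fluctuations, $-R[\gamma]$ contributes
\begin{equation}
\tfrac14|\nabla\chi|^2+\tfrac14|\nabla\tr\chi|^2-\tfrac12|\nabla^m\chi_{mn}|^2\,.
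\end{equation}
The third term of Eq.~\eqref{eq:U} contributes $-\frac14(1+1/w)|\nabla\tr\chi|^2$. The last one contributes $(\dd\alpha_p,\dd\alpha_p)$, which equals $(\nabla^m\alpha_p,\nabla_m\alpha_p)-(\dd^\dagger\alpha_p,\dd^\dagger\alpha_p)$ at this order after integration by parts. The sum is Eq.~\eqref{eq:principal}. For $d=1$ it is $-12\,a'^2+(\varphi',\varphi')$, which is non-degenerate, and the boundary terms contain no derivatives.

\section{Explicit Examples}

The sum rules are homogeneous under a rescaling of the measure, so we normalize it as convenient.

\subsection{Linear Dilaton}

The linear dilaton, or clockwork, background~\cite{GM} has $e^{3A}=e^{2kz}$. With $q=n\pi/\ell$ and $\lambda_n=k^2+q^2$, the modes are
\begin{equation}
\psi_n=\sqrt{\frac{2}{\ell\lambda_n}}\,e^{-kz}\left(k\sin qz+q\cos qz\right),\qquad\psi_0^2=\frac{2k}{e^{2k\ell}-1}\,.
\end{equation}
Here $e^{3A}-2A'W=(e^{2kz}+2)/3$. For $i=j=n$, Eq.~\eqref{eq:5d} therefore states that
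\begin{equation}
\lambda_n\bp_n^2=2\psi_0^2\int_0^\ell\dd z\,\psi_n'^2\,.
\end{equation}
Using $\psi_n'=-\sqrt{2\lambda_n/\ell}\,e^{-kz}\sin qz$, both sides equal $2q^2e^{-2k\ell}/\ell$.

\subsection{Flat Torus}

On $T^2/\mathbb Z_2$ with unit volume, take $\psi_{i,j}=\sqrt2\cos(q_{1,2}\cdot y)$ with $N\equiv|q_1\times q_2|^2\neq0$. Only modes with momenta $k_\pm=q_1\pm q_2$ contribute. Each of the two gravitons has $\bp_ka_{ijk}=1$. The two radions are
\begin{equation}
\chi_{mn}=4\sqrt{2/3}\;t_mt_n\cos(k_\pm\cdot y)\,,\qquad\mu^2_\pm=k_\pm^2\,,\qquad g_\pm c_{ij\pm}=-\frac{2N}{3k_\pm^2}\,,
\end{equation}
where $t$ is the unit vector orthogonal to $k_\pm$. Sum Rule 1 reads $(\Delta^2+4N)(k_+^{-2}+k_-^{-2})=2\Sigma$. It holds because $\Delta^2+4N=k_+^2k_-^2$ and $k_+^2+k_-^2=2\Sigma$. In Sum Rule 3 we have $Q_{ij}=2(q_1\cdot q_2)^2$, and both sides equal $-4N/3$.

\subsection{Sphere with Flux}

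The unit sphere with $A=0$, $V=1/2$ and $F_2$ equal to the volume form solves Eqs.~\eqref{eq:E1} and \eqref{eq:E2}~\cite{RSS}. We divide it by a finite rotation group about the polar axis, place matter at a pole, and normalize the measure to one. For $\psi_i=\psi_j=\sqrt3\cos\vartheta$ we have $\lambda_i=2$, and Sum Rule 1 predicts $\sum_rg_rc_{iir}=-8/3$.

Only angular momenta $0$ and $2$ contribute. The volume mode $\chi=2\gamma$ has $g_r=-1/2$ and $c_{iir}=4$, and gives $-2$. With the Legendre polynomial $Y=P_2(\cos\vartheta)$, the relevant physical fluctuations of angular momentum $2$ are
\begin{equation}
\chi=xY\gamma+t\,(\nabla\nabla Y+3Y\gamma)\,,\qquad\alpha_2=\left(\tfrac12x-t\right)\iota_{\nabla Y}F_2\,,
\end{equation}
with constants $x$ and $t$. They have
\begin{equation}
\ip uu=\tfrac15\left(\tfrac74x^2-6xt+9t^2\right),\qquad\ip uC=\tfrac15(12t-2x)\,,\qquad\delta A(y_0)=-\tfrac14x\,.
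\end{equation}
The orthogonal projection of $C$ on this plane is $(x,t)=(8/3,\,20/9)$, which contributes $-2/3$. The total is $-8/3$, as predicted.

\end{document}
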